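\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}

\title{Dirichlet mean identities and densities without inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James showed that a Dirichlet mean of order $\sigma\le1$, multiplied by an independent beta$(\sigma,1-\sigma)$ variable, is a Dirichlet mean of order one and has an explicit density. The analytic work behind this theorem lies in a formula of Cifarelli and Regazzini, obtained by inverting a Cauchy--Stieltjes transform. We give a short proof that inverts no transform. To find the density at $x$, we split the Dirichlet process at $x$ and condition on the two pieces. The mean is then an affine function of a single beta variable. The sine in the formula is the normalizing constant of that variable, and the exponential factor is a product of two negative moments. The argument covers every base measure for which the mean exists and is not constant. The two elementary lemmas that it uses also give James's general beta scaling and tilting identities.
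\end{abstract}

\section{Introduction}

This paper gives a direct proof of the main results of James \cite{James} on Dirichlet means. Those results concern two operations, multiplication by a beta variable and exponential tilting. The central one is an explicit density for beta-scaled means, from which the finite-dimensional laws of a class of subordinators follow. We derive that density from the beta--gamma algebra by one conditioning. Notation and earlier work are described first, and Section~\ref{sec:outline} says which parts of the argument are new.

\subsection{Background and motivation}

Let $F$ be a probability measure on $[0,\infty)$, write $F(x)=F([0,x])$, and let $\theta>0$. A random probability measure $P$ is a \emph{Dirichlet process} \cite{Ferguson}, written $P\sim\Pi_{\theta,F}$, if for each finite Borel partition $(C_i)$ the vector $(P(C_i))$ is Dirichlet with parameters $(\theta F(C_i))$. In particular, $F(C)=0$ implies $P(C)=0$ almost surely. For Borel $h\ge0$ we put $P(h)=\int h\,\dd P$. The \emph{Dirichlet mean} of order $\theta$ is
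\[
M_\theta(F)=\int_{[0,\infty)} y\,P(\dd y).
\]
We write $G_\theta$ for a gamma$(\theta,1)$ variable and $\beta_{r,s}$ for a beta$(r,s)$ variable, with $G_0=0$ and $\beta_{r,0}=1$. The factors in a product of such variables and means are independent. The law of $G_\theta M_\theta(F)$ is a generalized gamma convolution \cite{Bondesson}, denoted GGC$(\theta,F)$.

Throughout, $X\ge0$ has law $F_X$ and satisfies $\E[\log(1+X)]<\infty$, which is the necessary and sufficient condition for $M_\theta(F_X)$ to be finite \cite{FT}. Put
\[
\psi_{F}(\lambda)=\int\log(1+\lambda y)\,F(\dd y),\qquad
\Phi_{F}(x)=\int_{y\ne x}\log|x-y|\,F(\dd y).
\]
Cifarelli and Regazzini \cite{CR} found that, when $F$ is not a point mass, $M_1(F)$ has density
\begin{equation}\label{CR}
\xi_F(x)=\frac1\pi\sin(\pi F(x))\,\e^{-\Phi_F(x)}.
\end{equation}
James obtains his density theorem by substituting into (\ref{CR}). A self-contained proof of the theorem must therefore prove (\ref{CR}).

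The proofs of (\ref{CR}) for general $F$ that we know invert a transform \cite{CR,RGD,LR}. The most direct appears to be that of Lijoi and Regazzini \cite[Theorem~1, Proposition~2 and Section~6.1]{LR}. It computes the Cauchy--Stieltjes transform of the mean at non-real arguments, proves absolute continuity by a separate argument, applies the Stieltjes--Perron formula, and passes to boundary values. Recent work on Pitman--Yor functionals also proceeds by analytic inversion \cite{DF}. For finitely supported $F$ the subject goes back to von Neumann and Watson; see Pitman \cite{Pitman} for the history. Romik \cite{Romik} proves a version of (\ref{CR}) for continual Young diagrams under smoothness assumptions.

\subsection{Outline and summary of results}\label{sec:outline}

Section~\ref{sec:prelim} proves two classical lemmas. Section~\ref{sec:beta} treats beta scaling and the density theorem, Section~\ref{sec:tilt} treats tilting, and Section~\ref{sec:ex} gives an example. Theorems~\ref{scale}, \ref{density} and \ref{tilt} are due to James and carry the same numbers as in \cite{James}.

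Our contribution is the proof of Theorem~\ref{density}, which includes a proof of (\ref{CR}). We split the process at the point where the density is to be evaluated. One conditional beta density then yields both absolute continuity and the formula. This replaces the complex transform, the separate absolute continuity argument, the inversion theorem and the boundary values. Nor does the proof need a uniqueness theorem for transforms. We are not aware of an earlier appearance of this argument.

The other two theorems already had short proofs, and we include them so that the account is complete. The proof of Theorem~\ref{scale} is the known one. The proof of Theorem~\ref{tilt} is a modest shortening of James's.

\subsection{Preliminaries}\label{sec:prelim}

We use the basic fact of the beta--gamma algebra: a vector of independent gamma variables with unit scale, divided by its sum, is Dirichlet and is independent of that sum. Equivalently, if $P\sim\Pi_{\theta,F}$ is independent of $G_\theta$ and $(C_i)$ is a finite partition, then
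\begin{equation}\label{BG}
\text{the variables } G_\theta P(C_i) \text{ are independent, with laws gamma}(\theta F(C_i),1).
\end{equation}

The first lemma is found in Ethier and Griffiths \cite[Lemma~1]{EG}. Its consequence for means appears in Hjort and Ongaro \cite{HO}.

\begin{lem}\label{mix}
Let $P_1\sim\Pi_{\theta_1,F_1}$, $P_2\sim\Pi_{\theta_2,F_2}$ and $B\eqd\beta_{\theta_1,\theta_2}$ be independent. Then $BP_1+(1-B)P_2\sim\Pi_{\theta,F}$, where $\theta=\theta_1+\theta_2$ and $\theta F=\theta_1F_1+\theta_2F_2$.
\end{lem}

\begin{proof}
Write $B=G/(G+G')$, where $G$ and $G'$ are gamma variables of shapes $\theta_1$ and $\theta_2$, independent of each other and of $(P_1,P_2)$. By (\ref{BG}), the variables $GP_1(C_i)+G'P_2(C_i)$ are independent gamma$(\theta F(C_i),1)$. Divide them by their sum $G+G'$.
\end{proof}

The second lemma is the real form of the Cifarelli--Regazzini, or Markov--Krein, identity \cite{CR}. The idea of proving it with gamma variables is that of Tsilevich, Vershik and Yor \cite{TVY}.

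\begin{lem}\label{moment}
Let $P\sim\Pi_{\theta,F}$, and let $h\ge0$ satisfy $\int\log(1+h)\,\dd F<\infty$. Then $P(h)<\infty$ almost surely, and
\begin{equation}\label{MK}
\E[P(h)^{-\theta}]=\exp\Bigl(-\theta\int\log h\,\dd F\Bigr)\in(0,\infty].
\end{equation}
\end{lem}

\begin{proof}
For $t>0$ we have $\E[\e^{(1-t)G_\theta}]=t^{-\theta}$. So if $h$ takes the value $h_i>0$ on each cell $C_i$ of a finite partition, (\ref{BG}) gives
\[
\E[P(h)^{-\theta}]=\E\Bigl[\exp\sum_i(1-h_i)G_\theta P(C_i)\Bigr]=\prod_i h_i^{-\theta F(C_i)},
\]
which is (\ref{MK}). For general $h$ and $r>0$, increasing approximation by simple functions $\ge r$ gives (\ref{MK}) for $h+r$, with the convention $\infty^{-\theta}=0$. Multiplying by $r^\theta$ and letting $r\uparrow\infty$ gives $\Prob(P(h)<\infty)=1$. Letting $r\downarrow0$ instead gives (\ref{MK}), by monotone convergence.
\end{proof}

The choice $h(y)=1+\lambda y$ shows that, for $\lambda\ge0$,
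\begin{equation}\label{LT}
\E[\e^{-\lambda G_\theta M_\theta(F_X)}]=\E[(1+\lambda M_\theta(F_X))^{-\theta}]=\e^{-\theta\psi_{F_X}(\lambda)}.
\end{equation}

\section{Beta scaling}\label{sec:beta}

For $0<\sigma\le1$, let $Y_\sigma$ be a Bernoulli$(\sigma)$ variable independent of $X$, so that
\begin{equation}\label{thin}
F_{XY_\sigma}=\sigma F_X+(1-\sigma)\delta_0.
\end{equation}
The proof of the first theorem is the one indicated in \cite[Remark~2.1]{James}; see also \cite[Section~1.4.d]{JRY}.

\begin{thm}\label{scale}
For all $\theta>0$ and $0<\sigma\le1$:
\begin{enumerate}
\item[(i)] $\beta_{\theta\sigma,\theta(1-\sigma)}M_{\theta\sigma}(F_X)\eqd M_\theta(F_{XY_\sigma})$;
\item[(ii)] $M_\theta(F_{Y_\sigma})M_{\theta\sigma}(F_X)\eqd M_\theta(F_{XY_\sigma})$;
\item[(iii)] $G_{\theta\sigma}M_{\theta\sigma}(F_X)\eqd G_\theta M_\theta(F_{XY_\sigma})$;
\item[(iv)] $\mathrm{GGC}(\theta\sigma,F_X)=\mathrm{GGC}(\theta,F_{XY_\sigma})$.
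\end{enumerate}
\end{thm}

\begin{proof}
The case $\sigma=1$ is trivial. Otherwise apply Lemma~\ref{mix} to $(\theta\sigma,F_X)$ and $(\theta(1-\sigma),\delta_0)$. Then $P_2=\delta_0$, and taking means gives (i). The case $X=1$ of (i) says that $M_\theta(F_{Y_\sigma})\eqd\beta_{\theta\sigma,\theta(1-\sigma)}$, whence (ii). Multiplying (i) by $G_\theta$ gives (iii), and (iv) restates (iii).
\end{proof}

We come to the main theorem. Its hypothesis, implicit in \cite{James}, excludes only the cases in which the mean is constant and so has no density. These are $X=0$ almost surely, and $\sigma=1$ with $X$ constant.

\begin{thm}\label{density}
Let $0<\sigma\le1$, and suppose that $XY_\sigma$ is not almost surely constant. Then $M_1(F_{XY_\sigma})\eqd\beta_{\sigma,1-\sigma}M_\sigma(F_X)$ has density
\begin{equation}\label{xi}
\xi_{F_{XY_\sigma}}(x)=\frac{x^{\sigma-1}}{\pi}\sin(\pi F_{XY_\sigma}(x))\,\e^{-\sigma\Phi_{F_X}(x)},\qquad x>0,
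\end{equation}
where $\sin(\pi F_{XY_\sigma}(x))=\sin(\pi\sigma[1-F_X(x)])$. Consequently, $G_\sigma M_\sigma(F_X)\eqd G_1M_1(F_{XY_\sigma})$ has density
\begin{equation}\label{g}
g_{\sigma,F_X}(x)=\frac1\pi\int_0^\infty\e^{-x/y}y^{\sigma-2}\sin(\pi F_{XY_\sigma}(y))\,\e^{-\sigma\Phi_{F_X}(y)}\,\dd y,\qquad x>0.
\end{equation}
\end{thm}

\begin{proof}
The equalities in law are Theorem~\ref{scale} with $\theta=1$. Write $F=F_{XY_\sigma}$ and $M=M_1(F)$, and let $H$ be the cdf of $M$.

\smallskip
\emph{Split at $x$.} Fix $x$ with $p=F(x)\in(0,1)$; such a point exists because $F$ is not a point mass. Let $F_-$ and $F_+$ be $F$ conditioned on $[0,x]$ and on $(x,\infty)$. Take $P_-\sim\Pi_{p,F_-}$, $P_+\sim\Pi_{1-p,F_+}$ and $B\eqd\beta_{p,1-p}$, all independent, and set
\[
a=\int|x-y|\,P_-(\dd y)\in[0,x],\qquad b=\int|x-y|\,P_+(\dd y)\in(0,\infty).
\]
By Lemma~\ref{mix}, we may realize $M$ as the mean of $BP_-+(1-B)P_+$, so that
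\[
M-x=b-(a+b)B.
\]
The density of $B$ is $\pi^{-1}\sin(\pi p)\,u^{p-1}(1-u)^{-p}$. Substitute $u=(b-s)/(a+b)$. The powers of $a+b$ cancel, and we find that, given $(a,b)$, the variable $M-x$ has density
\begin{equation}\label{cond}
\frac{\sin(\pi p)}{\pi}\,(a+s)^{-p}(b-s)^{p-1},\qquad -a<s<b.
\end{equation}
In particular, $M$ is absolutely continuous, so it suffices to compute the right derivative of $H$ almost everywhere.

\smallskip
\emph{Evaluate at $x$.} Suppose also that $\int\bigl|\log|x-y|\bigr|\,F(\dd y)<\infty$. This holds for almost every $x>0$. Indeed, $\log^+|x-y|\le\log(1+x)+\log(1+y)$, while Tonelli's theorem gives $\int_{\mathbb R}\int\log^-|x-y|\,F(\dd y)\,\dd x=2$.

The variables $a$ and $b$ are independent, and $P_-$ and $P_+$ have orders $p$ and $1-p$. Two applications of Lemma~\ref{moment} therefore give
\begin{equation}\label{prod}
\E[a^{-p}b^{p-1}]
=\exp\Bigl(-p\int\log|x-y|\,F_-(\dd y)-(1-p)\int\log|x-y|\,F_+(\dd y)\Bigr)
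=\e^{-\Phi_F(x)}.
\end{equation}
This is finite, so $a>0$ almost surely. By (\ref{cond}), with $\delta=\min(\varepsilon,b)$,
\[
\frac{H(x+\varepsilon)-H(x)}{\varepsilon}
=\frac{\sin(\pi p)}{\pi}\,\E\Bigl[\frac1\varepsilon\int_0^\delta(a+s)^{-p}(b-s)^{p-1}\,\dd s\Bigr].
\]
As $\varepsilon\downarrow0$, the quantity in brackets tends to $a^{-p}b^{p-1}$. Since $(1-u)^p\ge1-u$ on $[0,1]$, it is at most
\[
a^{-p}b^{p}\,\frac{1-(1-\delta/b)^p}{p\,\varepsilon}\le\frac{a^{-p}b^{p-1}}{p}.
\]
By dominated convergence and (\ref{prod}), the right derivative of $H$ at $x$ is $\pi^{-1}\sin(\pi F(x))\e^{-\Phi_F(x)}$.

On the intervals where $F(x)=0$ or $F(x)=1$, we have $H(x)=0$ or $H(x)=1$ respectively, so $H'$ and the sine both vanish almost everywhere there. Thus $M$ has density (\ref{CR}).

\smallskip
Finally, (\ref{thin}) gives $F(x)=1-\sigma[1-F_X(x)]$ and $\Phi_F(x)=\sigma\Phi_{F_X}(x)+(1-\sigma)\log x$ for $x>0$. This turns (\ref{CR}) into (\ref{xi}). The density of $G_1M$ is $\int_0^\infty y^{-1}\e^{-x/y}\xi_F(y)\,\dd y$, which is (\ref{g}).
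\end{proof}

\begin{rem}
The proof shows why order one is special. For a mean of order $\theta$, the same splitting gives a conditional density proportional to
\[
(a+b)^{1-\theta}(a+s)^{\theta(1-p)-1}(b-s)^{\theta p-1}.
\]
At $\theta=1$ the factor coupling $a$ and $b$ disappears. At the same time, the two remaining exponents become minus the orders of $P_-$ and $P_+$, which are the exponents that Lemma~\ref{moment} handles.
\end{rem}

The application to subordinators \cite[Proposition~2.1]{James} follows at once. Let $\zeta_\theta$ be the subordinator with $\E[\e^{-\lambda\zeta_\theta(t)}]=\e^{-t\theta\psi_{F_X}(\lambda)}$, and let $\zeta_\theta(C)$ be the mass that it assigns to a set $C$.

\begin{prop}
Let $(C_1,\dots,C_k)$ be a Borel partition of $[0,1/\theta]$ with $\sigma_i=\theta|C_i|>0$, and suppose that no $XY_{\sigma_i}$ is almost surely constant. Then $(\zeta_\theta(C_1),\dots,\zeta_\theta(C_k))$ has joint density $\prod_{i=1}^k g_{\sigma_i,F_X}(x_i)$.
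\end{prop}

\begin{proof}
The coordinates are independent, and by (\ref{LT}) the $i$th has law GGC$(\sigma_i,F_X)$. Apply (\ref{g}).
\end{proof}

\section{Exponential tilting}\label{sec:tilt}

Fix $\theta,c>0$, and put $M=M_\theta(F_X)$, $T_\theta=G_\theta M$ and $A_c=cX/(1+cX)$. Define the law of the tilted variable $\tilde T_{\theta,c}$ by
\[
\E[\varphi(\tilde T_{\theta,c})]=\e^{\theta\psi_{F_X}(c)}\,\E[\e^{-cT_\theta}\varphi(cT_\theta)]
\]
for Borel $\varphi\ge0$. If $T_\theta$ has density $g$, then $\tilde T_{\theta,c}$ has density $\e^{\theta\psi_{F_X}(c)}\e^{-t}c^{-1}g(t/c)$. We write $\xi_{\theta F}$ for a density of $M_\theta(F)$.

\begin{thm}\label{tilt}
The variable $\tilde T_{\theta,c}$ has law $\mathrm{GGC}(\theta,F_{A_c})$. Moreover, for every Borel $\varphi\ge0$,
\begin{equation}\label{weight}
\E[\varphi(M_\theta(F_{A_c}))]=\e^{\theta\psi_{F_X}(c)}\,\E\Bigl[(1+cM)^{-\theta}\varphi\Bigl(\frac{cM}{1+cM}\Bigr)\Bigr].
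\end{equation}
In particular, $M_\theta(F_{A_c})$ has a density if and only if $M$ does, and in that case:
\begin{enumerate}
\item[(i)] $\displaystyle\xi_{\theta F_{A_c}}(y)=\frac1c\,\e^{\theta\psi_{F_X}(c)}(1-y)^{\theta-2}\,\xi_{\theta F_X}\Bigl(\frac{y}{c(1-y)}\Bigr)$ for $0<y<1$;
\item[(ii)] $\displaystyle\xi_{\theta F_X}(x)=\e^{-\theta\psi_{F_X}(1)}(1+x)^{\theta-2}\,\xi_{\theta F_{A_1}}\Bigl(\frac{x}{1+x}\Bigr)$ for $x>0$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the factorization
\[
1+c(1+\lambda)z=(1+cz)\Bigl(1+\lambda\frac{cz}{1+cz}\Bigr)
\]
twice. With $z=X$, it gives $\psi_{F_X}(c(1+\lambda))-\psi_{F_X}(c)=\psi_{F_{A_c}}(\lambda)$. Hence, by (\ref{LT}),
\[
\E[\e^{-\lambda\tilde T_{\theta,c}}]
=\e^{\theta\psi_{F_X}(c)}\,\E[(1+c(1+\lambda)M)^{-\theta}]
=\e^{-\theta\psi_{F_{A_c}}(\lambda)},
\]
and uniqueness of Laplace transforms proves the first assertion.

With $z=M$, the factorization shows that the second equality above is (\ref{weight}) for $\varphi(u)=(1+\lambda u)^{-\theta}$. The two sides of (\ref{weight}) are integrals of $\varphi$ against finite measures on $[0,1]$. Expanding in powers of $\lambda\in[0,1)$ shows that these measures have the same moments, so they are equal.

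The map $m\mapsto y=cm/(1+cm)$ is a diffeomorphism of $[0,\infty)$ onto $[0,1)$. It satisfies $(1+cm)^{-\theta}=(1-y)^\theta$ and $\dd m=\dd y/(c(1-y)^2)$. This gives the assertion about densities and (i). Statement (ii) is (i) with $c=1$, solved for $\xi_{\theta F_X}$.
\end{proof}

\begin{rem}
James uses the factorization with $z=X$ and then rearranges a gamma mixture density. Using it again with $z=M$ removes that calculation. The weight in (\ref{weight}) is an instance of the multiplicative quasi-invariance of the gamma process \cite{TVY}.
\end{rem}

\section{An example}\label{sec:ex}

Let $U$ be uniform on $(0,1)$, and split $F_U$ at $x\in(0,1)$. Then $p=x$, and the two factors in (\ref{prod}) are
\[
\E[a^{-x}]=\e^{x}x^{-x},\qquad \E[b^{x-1}]=\e^{1-x}(1-x)^{-(1-x)}.
\]
Multiplying them by the beta constant $\sin(\pi x)/\pi$ gives the density of Diaconis and Kemperman \cite{DK},
\[
\xi_{F_U}(x)=\frac{\e}{\pi}\sin(\pi x)\,x^{-x}(1-x)^{-(1-x)}.
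\]
By Theorem~\ref{density}, $\beta_{\sigma,1-\sigma}M_\sigma(F_U)$ has density
\[
\frac{\e^\sigma}{\pi}\sin(\pi\sigma(1-x))\,x^{\sigma(1-x)-1}(1-x)^{-\sigma(1-x)},\qquad 0<x<1.
\]
For $X=U/(1-U)$ we have $A_1=U$ and $\psi_{F_X}(1)=1$, so Theorem~\ref{tilt}(ii) gives
\[
\xi_{F_X}(x)=\frac1\pi\sin\Bigl(\frac{\pi x}{1+x}\Bigr)x^{-x/(1+x)},\qquad x>0.
\]
These formulae agree with \cite[Section~4.2]{James}.

\end{document}
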